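\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}

\renewcommand{\qedsymbol}{\textbf{q.e.d.}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ab}{Ab}

\begin{document}

\title{Intermediate extension of Chow motives\\ without semi-primality}
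\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give direct proofs of the two main results of Wildeshaus's \emph{Chow
motives without projectivity, II}: the canonical extension of a Chow motive
whose boundary avoids weights $0$ and $1$, and the $\ell$-adic criterion for
this condition. The first takes one localization triangle and one cone. The
second is reduced, one stratum at a time, to classical theorems on varieties
over a field. We use neither semi-primary categories nor the general theory of
the motivic intermediate extension.

\medskip\noindent
Keywords: weight structures, gluing, motives of Abelian type, intermediate
extension, $\ell$-adic realization.
\end{abstract}

\tableofcontents

\section{Introduction}

This article gives simpler proofs, in their full generality, of the two
theorems which \cite{W3} designates as its main results.

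Let $j: U \into X$ be an open immersion, $i: Z \into X$ its complement, and
$M_U$ a Chow motive over $U$. There are many Chow motives over $X$ extending
$M_U$. The first main result, \cite[Thm.~2.2]{W3}, singles out one of them when
the \emph{boundary} $i^*j_*M_U$ is \emph{without weights $0$ and $1$}. It holds
for any gluing of weight structures, and says that restriction is an equivalence
\[
j^*: \cC(X)_{w=0,\, i^*w \le -1,\, i^!w \ge 1} \stackrel{\sim}{\longto}
\cC(U)_{w=0,\, \partial w \ne 0,1} \; .
\]
We prove it in Section~\ref{sec:ext}, for an interval of avoided weights
(Theorem~\ref{thm:A}). The original proof is already formal, and the gain here
is modest: a single cone replaces the diagrams completed by the octahedral
axiom, and a single exact sequence gives both faithfulness and fullness, the
latter of which was quoted from \cite{W1}. The argument is patterned on the one
for $t$-structures in \cite[Sect.~1.4]{BBD}.

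The larger gain concerns the second main result, \cite[Thm.~4.4]{W3}, which is
our Theorem~\ref{thm:B}. When the boundary is \emph{of Abelian type}, it reads
the weights avoided by $i^*j_*M_U$ off the perverse intermediate extension
$j_{!*}R(M_U)$ of the $\ell$-adic realization. The known proof rests on four
earlier pieces of work:
\begin{enumerate}
\item[(i)] an intermediate extension with values in a quotient of the category
of Chow motives, built on the theory of radicals and semi-primary categories
\cite[Sect.~1, 2]{W1};
\item[(ii)] semi-primality of Chow motives of Abelian type over a stratified
scheme \cite[Thm.~3.10]{W2}, obtained from finite dimensionality over a base and
a gluing theorem;
\item[(iii)] compatibility of (i) with the realization \cite[Thm.~7.2]{W1},
which requires showing that the realization respects radicals, and which has to
be extended beyond its stated hypotheses \cite[Rem.~4.5~(c)]{W3};
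\item[(iv)] weight conservativity \cite[Thm.~4.4]{W2}, which depends on (ii).
\end{enumerate}
We know of no other proof. Ours quotes none of (i)--(iv). Their place is taken
by one statement about one regular stratum: a motive built from families of
Abelian varieties has a weight filtration which gives \emph{short} exact
sequences on cohomology (Proposition~\ref{prop:exact}). Since the sheaves
involved are lisse, this can be tested at the generic point. It is proved in
Section~\ref{sec:stratum}, and implies at once that the realization detects
weights over the stratum.

In Section~\ref{sec:crit}, we truncate $j_*M_U$ along each stratum in turn,
using these filtrations and the cone from Section~\ref{sec:ext}. The result is a
Chow motive. Each truncation is injective on cohomology, and this excludes
direct factors of the realization supported on the stratum. So the realization
is $j_{!*}R(M_U)$, and the criterion follows. No finiteness property of
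endomorphism rings over $Z$ or over $X$ is needed, and hence none has to be
glued.

Several ideas are borrowed. That the intermediate extension corresponds to a
smallest weight filtration of the boundary is the insight of \cite{W1}, and the
filtrations of Proposition~\ref{prop:exact} are a cohomological substitute for
the \emph{minimal weight filtrations} introduced there. Splitting a morphism by
lifting an idempotent is the method of \cite[Sect.~1]{W1}. The reduction to pure
objects in the proof of Proposition~\ref{prop:exact}, and the deduction of
Corollary~\ref{cor:cons}, follow \cite[Sect.~2]{W2}. Lemma~\ref{lem:nil} is a
nilpotence statement of a familiar kind (cmp.\ \cite[Sect.~5]{Br}, \cite{OS}).
Vaish \cite{V} also argues point by point on the base; he studies Morel's
truncations, and relies on \cite{W1,W2}.

The deep results we do use all concern varieties over a field. They are the
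theorems of Kimura, Jannsen and Lieberman, Deligne's purity theorem, and the
decomposition theorem. They are stated as (K), (P) and (D) below.

\medskip
{\bf Conventions}: As in \cite{W3}, the coefficient ring $F$ is a finite product
of fields of characteristic zero, the base $\BB$ is of finite type over an
excellent scheme of dimension $\le 2$, and schemes are separated and of finite
type over $\BB$. \emph{Thick} means full, triangulated and closed under direct
factors.

In a weight structure \cite{Bo1}, the shift $[1]$ raises weights by one, bounds
on weights pass to extensions and direct factors, and every morphism from an
object of weights $\le m$ to one of weights $\ge m+1$ is zero
(\emph{orthogonality}). An object $N$ is \emph{without weights}
$\alpha,\ldots,\beta$ if there is an exact triangle
$N_{\le \alpha-1} \to N \to N_{\ge \beta+1}$ whose outer terms have weights as
indicated. We usually omit the last arrow of a triangle.

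We write $DM(Y)$ for the pseudo-Abelian category of constructible Beilinson
motives over $Y$ with coefficients in $F$. From \cite{CD1} we use the six
operations, localization, base change, continuity, absolute purity, the equality
$DM(Y) = DM(Y_{red})$, and dualizability of $b_*\one$ for $b$ proper and smooth.
By \cite[Thm.~3.3, 3.8]{H}, $DM(Y)$ has a bounded weight structure. Its heart,
the \emph{Chow motives}, consists of the direct factors of finite sums of
motives $f_*\one(n)[2n]$, for $f$ proper with regular source. For any $f$, the
functors $f^*, f_!$ preserve upper bounds on weights, and $f^!, f_*$ preserve
lower bounds. By localization, upper bounds can therefore be tested on the
$*$-restrictions to the strata of a stratification, and lower bounds on the
$!$-restrictions. A thick sub-category generated by Chow motives inherits the
weight structure, and its heart consists of the direct factors of finite sums of
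the generators \cite[Thm.~4.3.2, Prop.~5.2.2]{Bo1}.

\section{Extension of objects of weight zero}
\label{sec:ext}

In this section, $\cC(U)$, $\cC(X)$ and $\cC(Z)$ are triangulated categories
related by functors $j_!, j^*, j_*, i^*, i_*, i^!$ as in
\cite[Sect.~1.4.3]{BBD}. Each carries a weight structure. We suppose that
$j_!, j^*, i^*, i_*$ preserve weights $\le 0$, and that $j^*, j_*, i_*, i^!$
preserve weights $\ge 0$. Fix integers $\alpha \le \beta$ with $\alpha \le 1$
and $\beta \ge 0$.

\begin{Def}
(a)~Let $\cC(U)_{\alpha,\beta}$ be the full sub-category of those
$M_U \in \cC(U)_{w=0}$ for which $i^*j_*M_U$ is without weights
$\alpha,\ldots,\beta$. \\[0.1cm]
(b)~Let $\cC(X)_{\alpha,\beta}$ be the full sub-category of those
$M \in \cC(X)_{w=0}$ for which $i^*M$ is of weights $\le \alpha-1$ and $i^!M$ is
of weights $\ge \beta$.
\end{Def}

The case $(\alpha,\beta) = (0,1)$ of the following is \cite[Thm.~2.2]{W3}.

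\begin{Thm} \label{thm:A}
The functor $j^*$ induces an equivalence
$\cC(X)_{\alpha,\beta} \stackrel{\sim}{\longto} \cC(U)_{\alpha,\beta}$.
\end{Thm}

\begin{proof}
Apply $i^*$ and $\Hom(L,-)$ to the triangle $i_*i^!M \to M \to j_*j^*M$. This
gives an exact triangle
\begin{equation} \label{eq:tri}
i^*M \longto i^*j_*j^*M \longto i^!M[1]
\end{equation}
and, by adjunction, an exact sequence
\begin{multline} \label{eq:seq}
\Hom(i^*L,i^!M) \longto \Hom(L,M) \\
\stackrel{j^*}{\longto} \Hom(j^*L,j^*M) \longto \Hom(i^*L,i^!M[1]) \; .
\end{multline}
By \eqref{eq:tri}, $j^*$ maps $\cC(X)_{\alpha,\beta}$ to
$\cC(U)_{\alpha,\beta}$. For $L, M \in \cC(X)_{\alpha,\beta}$, both ends of
\eqref{eq:seq} vanish by orthogonality, so the functor is fully faithful.

Given $M_U \in \cC(U)_{\alpha,\beta}$, choose a triangle
$C_{\le \alpha-1} \to i^*j_*M_U \to C_{\ge \beta+1}$, and complete the adjoint
of its second arrow to a triangle
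\[
M \longto j_*M_U \longto i_*C_{\ge \beta+1} \; .
\]
As $j^*i_* = 0$ and $i^!j_* = 0$, we get $j^*M \cong M_U$,
$i^*M \cong C_{\le \alpha-1}$ and $i^!M \cong C_{\ge \beta+1}[-1]$. The defining
triangle shows that $M$ is of weights $\ge 0$, and the triangle
$j_!M_U \to M \to i_*i^*M$ that it is of weights $\le 0$. Hence $M$ is a
pre-image of $M_U$ in $\cC(X)_{\alpha,\beta}$.
\end{proof}

\begin{Rem} \label{rem:full}
(a)~The inverse of the equivalence for $(\alpha,\beta) = (0,1)$ is the
intermediate extension $j_{!*}$ of \cite[Def.~2.4]{W3}. The cases $(0,0)$ and
$(1,1)$ are the one-sided variants of \cite[Rem.~2.8]{W3}. \\[0.1cm]
(b)~The last term of \eqref{eq:seq} vanishes for all $L$, $M$ of weight zero.
Thus $j^*$ is full on the whole heart.
\end{Rem}

\section{Weight filtrations over a single stratum}
\label{sec:stratum}

From now on, $\Spec k$ is a generic point of $\BB$, with $k$ of characteristic
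zero, and $\ell$ is a prime. We write $R: DM(Y) \to D^b_c(Y_k)_F$ for the
generic $\ell$-adic realization; it commutes with $f^*, f_*, f_!, f^!$
\cite[Thm.~7.2.24]{CD2}. The symbol $H^n$ denotes perverse cohomology. As in
\cite[Rem.~4.3]{W3}, weights on $H^nR(N)$ are defined by
\[
W_{n+m}H^nR(N) := \mathrm{im} \bigl( H^nR(N_{\le m}) \to H^nR(N) \bigr) \; ,
\]
for any weight filtration $N_{\le m} \to N \to N_{\ge m+1}$. This is independent
of the choice, and functorial in $N$ \cite[Prop.~2.1.2]{Bo1}. In particular, if
$N$ is of weights $\le m$, or $\ge m$, then $H^nR(N)$ is of weights $\le n+m$,
or $\ge n+m$, respectively.

Let $S$ be a scheme such that $S_{red}$ is regular, and whose generic points lie
over $\Spec k$.

\begin{Def}
(a)~A morphism $b$ with target $S$ is \emph{generically Abelian} if it is proper
and smooth, and its geometric generic fibres are finite disjoint unions of
Abelian varieties. Let $\Ab(S) \subset DM(S)$ be the thick sub-category
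generated by the Chow motives $b_*\one(n)[2n]$, for all such $b$ and all
$n \in \BZ$. \\[0.1cm]
(b)~A weight filtration $N_{\le m} \to N \to N_{\ge m+1}$ is \emph{$R$-exact} if
\[
0 \longto H^nR(N_{\le m}) \longto H^nR(N) \longto H^nR(N_{\ge m+1}) \longto 0
\]
is exact for every $n$.
\end{Def}

\begin{Prop} \label{prop:exact}
Let $\cA \subset \Ab(S)$ be a thick sub-category generated by Chow motives, and
$m \in \BZ$. Every $N \in \cA$ has an $R$-exact weight filtration
$N_{\le m} \to N \to N_{\ge m+1}$ in $\cA$.
\end{Prop}

For the proof, we may suppose that $F$ is a field, and that $S$ is regular and
connected, with generic point $\eta$. For $N \in \Ab(S)$, let $h(N)$ be the
total cohomology of the stalk of $R(N)$ at a geometric point over $\eta$. The
objects of $\Ab(S)$ are dualizable, and their realizations have lisse cohomology
sheaves, because this is so for the generators. Since $S_k$ is smooth and
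connected, their perverse and ordinary cohomology sheaves agree up to a shift,
and a morphism in $\Ab(S)$ is killed by all $H^nR$ if and only if it is killed
by $h$.

Here are the two classical facts needed in this section. The $F$-linear forms
follow from the $\BQ$-linear ones by extension of scalars and passage to direct
factors.
\begin{enumerate}
\item[(K)] Over a field of characteristic zero, let $P$ be a direct factor of a
finite sum of Chow motives $b_*\one(n)[2n]$ with $b$ generically Abelian. The
action of $\End(P)$ on the $\ell$-adic cohomology of $P$ has nilpotent kernel
and semi-simple image.
\item[(P)] The eigenvalues of the geometric Frobenius on the $n$-th $\ell$-adic
cohomology of a smooth projective variety over a finite field of characteristic
$\ne \ell$ are Weil numbers of weight $n$ \cite{D}.
\end{enumerate}
In (K), nilpotence is due to Kimura (\cite[Ex.~9.1, Prop.~7.5]{K}; see also
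\cite[Prop.~9.1.14]{AK}). Semi-simplicity is Jannsen's theorem \cite{J}, since
homological and numerical equivalence agree on Abelian varieties in
characteristic zero \cite{L}.

\begin{Lem} \label{lem:nil}
Let $f$ be an endomorphism of $P \in \Ab(S)$ with $f_\eta = 0$. Then $f$ is
nilpotent.
\end{Lem}

\begin{proof}
By continuity, $f$ vanishes on a dense open subset. Let $V$ be maximal among the
dense open subsets on which $f$ is nilpotent, and replace $f$ by a power which
vanishes on $V$. Suppose that $V \ne S$, and let $\xi$ be a generic point of
$S - V$. Replacing $S$ by an open neighbourhood of $V \cup \{\xi\}$, we may
suppose that the reduced complement $\iota: T \into S$ of $V$ is regular and
irreducible, of codimension $c \ge 1$. By absolute purity, the canonical
morphism $\theta: \iota^!\one \to \iota^*\one$ is an element of
$\Hom(\one_T,\one_T(c)[2c])$. At $\xi$, this group becomes
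$\mathrm{CH}^c(\xi) \otimes F = 0$. So after shrinking again, $\theta = 0$.

As $P$ is dualizable, its localization triangles are those of $\one$ tensored
with $P$. Hence the composition
$\iota_*\iota^!P \to P \to \iota_*\iota^*P$ is $P \otimes \iota_*\theta = 0$.
Since $f$ vanishes on $V$, it factors through the first of these arrows, and
also through the second. Thus $f^2 = 0$ on an open subset larger than $V$, a
contradiction.
\end{proof}

\begin{Lem} \label{lem:pure}
Let $P, Q \in \Ab(S)$ be Chow motives. \\[0.1cm]
(a)~Every endomorphism of $P$ killed by $h$ is nilpotent. \\[0.1cm]
(b)~For every $f: P \to Q$, there is $g: Q \to P$ with $gfg = g$ and
$h(fgf) = h(f)$.
\end{Lem}

\begin{proof}
Part~(a) follows from (K) and Lemma~\ref{lem:nil}.

In a semi-simple algebra, every element $z$ can be written as $zz'z$. Apply this
and (K) to $(P \oplus Q)_\eta$, to get $g_0: Q_\eta \to P_\eta$ with
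$h(fg_0f) = h(f)$. By continuity and Remark~\ref{rem:full}~(b), $g_0$ extends to
$S$. Put $x := g_0f$. Then $h(x)$ is idempotent, so $(x-x^2)^r = 0$ for some
$r \ge 1$. The element $\varepsilon := 1-(1-x^r)^r$ is idempotent, because
$x^r(1-x)^r$ divides $\varepsilon(1-\varepsilon)$. Moreover,
$h(\varepsilon) = h(x)$, and $\varepsilon = yx$ for a polynomial $y$ in $x$. Put
$g := \varepsilon y g_0$. Then $gf = \varepsilon$, whence $gfg = g$ and
$h(fgf) = h(fx) = h(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
By shifting, let $m = 0$. A weight filtration in $\cA$ presents $N$ as the cone
of a morphism $\delta: B \to A$ in $\cA$, with $B$ of weights $\ge 0$ and $A$ of
weights $\le 0$. We have to arrange that $h(\delta) = 0$. Choose weight
filtrations in $\cA$
\[
P \stackrel{p}{\longto} B \longto B_{\ge 1} \; , \qquad
A_{\le -1} \longto A \stackrel{q}{\longto} Q \; .
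\]
Then $P$ and $Q$ are Chow motives. Take $g$ as in Lemma~\ref{lem:pure}~(b) for
$f := q \delta p$, and put $\gamma := pgq$. We have
$\gamma\delta\gamma = \gamma$, so $\gamma\delta$ and $\delta\gamma$ are
idempotent. The morphism $\delta$ is the direct sum of an isomorphism between
their images, with inverse induced by $\gamma$, and of a morphism between their
kernels. The latter still has cone $N$, and its extension by zero is
$\delta' := \delta - \delta\gamma\delta$. It therefore suffices to show that
$h(\delta') = 0$. We know that $h(q\delta'p) = h(f - fgf) = 0$.

An object of $\Ab(S)$ with weights in an interval $I$ is a finite successive
extension of Chow motives of $\Ab(S)$, shifted by integers in $I$. Fix such
presentations for the six objects displayed above. By continuity, the generic
fibres of these presentations, of the two triangles and of $\delta'$ descend to
a finitely generated field. In its Galois group, choose a Frobenius element at a
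closed point of a model over $\BZ[1/\ell]$, where the finitely many varieties
involved have good reduction. Let $h_w \subset h$ be the sum over $n$ of the
generalized eigenspaces of weight $n+w$ in cohomological degree $n$. Our
morphisms respect this grading, and by (P), $h_w$ vanishes for $w \notin I$.

For $w \ne 0$, one of $h_w(B)$ and $h_w(A)$ is thus zero. For $w = 0$, the map
$h_0(p)$ is surjective and $h_0(q)$ is injective, so $h_0(q\delta'p) = 0$ gives
$h_0(\delta') = 0$.
\end{proof}

\begin{Cor} \label{cor:cons}
Let $N \in \Ab(S)$. If $H^nR(N)$ is of weights $\le n+m$ for all $n$, then $N$
is of weights $\le m$. The same holds with $\ge$ in place of $\le$.
\end{Cor}

\begin{proof}
First, $R(N) = 0$ implies $N = 0$. For pure $N$, apply Lemma~\ref{lem:pure}~(a)
to the identity. If $N$ has weights in $[a,b]$ with $a < b$, take an $R$-exact
filtration $N_{\le a} \to N \to N_{\ge a+1}$. Its outer terms have weights in
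$[a,a]$ and $[a+1,b]$, and zero realization, so they vanish by induction on
$b-a$.

Now take $R$-exact filtrations of an arbitrary $N$. The hypothesis says that
$R(N_{\ge m+1}) = 0$ in the first case, and that $R(N_{\le m-1}) = 0$ in the
second.
\end{proof}

\section{The $\ell$-adic criterion}
\label{sec:crit}

Let $j: U \into X$ be an open immersion of schemes, with complement
$i: Z \into X$. A \emph{stratification} is a finite partition into locally
closed sub-schemes with regular reduction, the closure of each being a union of
strata. Fix a stratification $\Phi$ of $Z$, with strata
$i_\varphi: Z_\varphi \into Z$ whose generic points lie over $\Spec k$. Put
$e_\varphi := i \circ i_\varphi$. A motive is \emph{Tate} if it lies in the
thick sub-category generated by the $\one(n)$.

\begin{Def}[{\cite[Def.~3.5]{W2}}]
Let $Y$ be a scheme with strata $i_\sigma: Y_\sigma \into Y$. A proper morphism
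$\pi: Y \to Z$ is \emph{of Abelian type} if each $\pi^{-1}(Z_\varphi)$ is a
union of strata, and the following hold.
\begin{enumerate}
\item[(A1)] For each $\sigma$, the $!$-restrictions of
$\one_{\overline{Y}_\sigma}$ to the strata of the closure $\overline{Y}_\sigma$
are Tate.
\item[(A2)] Each induced morphism $Y_\sigma \to Z_\varphi$ factors as
$b \circ c$, where $c_*\one$ is Tate and $b$ is generically Abelian.
\end{enumerate}
Let $\cD \subset DM(Z)$ be the thick sub-category generated by the $\pi_*T$, for
all such $\pi$ and all $T \in DM(Y)$ with every $i_\sigma^*T$ Tate. Its objects
are the \emph{motives of Abelian type to which $\Phi$ is adapted}.
\end{Def}

Let $M_U$ be a Chow motive over $U$ such that $R(M_U)$ is concentrated in one
perverse degree $s$, and such that $i^*j_*M_U \in \cD$. Put
\[
IC := \bigl( j_{!*}(R(M_U)[s]) \bigr)[-s] \; .
\]
A \emph{model} of $IC$ is a Chow motive $M$ over $X$ extending $M_U$, such that
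the identity of $R(M_U)$ extends to an isomorphism $R(M) \cong IC$. In
\cite{W3}, weights on $H^ne_\varphi^*IC$ and $H^ne_\varphi^!IC$ are obtained by
identifying these sheaves with $H^nR(e_\varphi^*M)$ and $H^nR(e_\varphi^!M)$,
for the model provided by \cite{W1}. We shall construct a model, and show that
all models give the same weights. (For $k$ finitely generated, they are the
usual ones \cite[Prop.~2.5.1]{Bo2}.) The following is then
\cite[Thm.~4.4]{W3}.

\begin{Thm} \label{thm:B}
Let $M_U$ be as above, and let $\alpha \le 0$ and $\beta \ge 1$ be integers.
Consider the condition
\begin{enumerate}
\item[$(\ast)_{\alpha,\beta}$] for all $n$ and $\varphi$, the sheaf
$H^ne_\varphi^*IC$ is of weights $\le n+\alpha-1$, and $H^ne_\varphi^!IC$ is of
weights $\ge n+\beta$.
\end{enumerate}
(a)~The motive $i^*j_*M_U$ is without weights $0$ and $1$ if and only if
$(\ast)_{0,1}$ holds. In that case, the Chow motive $j_{!*}M_U$ is defined up to
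unique isomorphism. \\[0.1cm]
(b)~The motive $i^*j_*M_U$ is without weights $\alpha,\ldots,\beta$ if and only
if $(\ast)_{\alpha,\beta}$ holds. \\[0.1cm]
(c)~If $(\ast)_{\alpha,\beta}$ holds and $a: X \to \BA$ is a proper morphism,
then $a_*j_!M_U$ is without weights $\alpha-1,\ldots,-1$, and $a_*j_*M_U$ is
without weights $1,\ldots,\beta$.
\end{Thm}

The definition of $\cD$ enters only through the next lemma, which is formal
(cmp.\ \cite[Sect.~4]{W1}).

\begin{Lem} \label{lem:formal}
There are thick sub-categories $\cA_\varphi \subset \Ab(Z_\varphi)$, generated
by Chow motives, such that $i_\varphi^*\cD \subset \cA_\varphi$ and
$i_{\varphi,*}\cA_\varphi \subset \cD$.
\end{Lem}

\begin{proof}
Let $\pi: Y \to Z$ be of Abelian type. For a locally closed union of strata
$v: V \into Y$, let $\cT(V)$ be the category of motives over $V$ whose
$*$-restrictions to the strata are Tate. We claim that $!$-restrictions define
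the same category. By localization, $\cT(Y)$ is generated by the twists of the
$\one_{\overline{Y}_\sigma}$, so its objects have Tate $!$-restrictions by (A1).
Conversely, let $T$ have Tate $!$-restrictions, and be supported on a closed
union of strata $W$. For $Y_\sigma$ open in $W$, the motive
$i_{\sigma,!}i_\sigma^!T$ lies in $\cT(Y)$, and the cone of its morphism to $T$
has Tate $!$-restrictions and is supported on $W - Y_\sigma$. By induction,
$T \in \cT(Y)$. For a motive $T$ over a general $V$, apply this to $v_!T$ and
$v_*T$.

Hence the categories $\cT(V)$ are stable under the four functors attached to
immersions of unions of strata. In other words, $\cT(V)$ is glued from the
categories of Tate motives over the strata. Their weight structures glue
\cite[Thm.~8.2.3]{Bo1}, and the result is induced by the motivic weight
structure, since both are tested on strata. By boundedness, $\cT(V)$ is
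generated by Chow motives. By localization, it is also generated by the direct
images of the $\one_{Y_\sigma}(n)$, $Y_\sigma \subset V$.

Let $\cA_\varphi$ be generated by the $\pi_*\cT(\pi^{-1}Z_\varphi)$, for all
$\pi$. The first set of generators shows that it is generated by Chow motives.
The second, with (A2), shows that it lies in $\Ab(Z_\varphi)$. The two
inclusions follow from proper base change, and from $v_*\cT(V) \subset \cT(Y)$.
\end{proof}

We also need the decomposition theorem \cite[Thm.~6.2.5]{BBD}, in the following
form.
\begin{enumerate}
\item[(D)] If a Chow motive $M$ over $X$ extends $M_U$, then over the algebraic
closure $\bar{k}$, we have $R(M) \cong IC \oplus K$, with $K$ supported on $Z$.
\end{enumerate}
Indeed, $R(M)$ is a direct factor of a sum of twisted and shifted proper direct
images of constant sheaves on smooth $k$-varieties. Over $\bar{k}$, these are
sums of shifted simple perverse sheaves, each of which is supported on $Z$, or
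is the intermediate extension of its restriction to $U$.

\begin{Prop} \label{prop:model}
There is a model $M$ of $IC$ such that $e_\varphi^*M$ and $e_\varphi^!M$ lie in
$\Ab(Z_\varphi)$ for all $\varphi$.
\end{Prop}

\begin{proof}
Number the strata $Z_1,\ldots,Z_r$ so that each
$U_t := U \cup Z_1 \cup \ldots \cup Z_t$ is open. Starting from
$M_0 := j_*M_U$, we define motives $M_t$ over $X$ with $i^*M_t \in \cD$ and
$e_u^!M_t = 0$ for $u > t$. Given $M_{t-1}$, Lemma~\ref{lem:formal} and
Proposition~\ref{prop:exact} provide an $R$-exact weight filtration
\[
A_t \longto e_t^*M_{t-1} \longto B_t[1]
\]
in $\cA_t$, with $A_t$ of weights $\le 0$ and $B_t$ of weights $\ge 0$. Complete
the adjoint of its second arrow to a triangle
\[
M_t \longto M_{t-1} \longto e_{t,*}B_t[1] \; .
\]
Then $i^*M_t \in \cD$ by Lemma~\ref{lem:formal}. By base change,
$e_u^!M_t = 0$ for $u > t$, and $M_t \to M_{t-1}$ is an isomorphism over
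$U_{t-1}$. Furthermore, $e_t^*M_t \cong A_t$ and $e_t^!M_t \cong B_t$.

Put $M := M_r$. It agrees with $M_t$ over $U_t$. Therefore $j^*M \cong M_U$,
$e_t^*M \cong A_t$ and $e_t^!M \cong B_t$; in particular, $M$ is a Chow motive.

Now work over $\bar{k}$, with $K$ as in (D). It vanishes on $U_0 = U$. Suppose
that it vanishes on $U_{t-1}$. Over $U_t$, it is then supported on the closed
subset $Z_t$, so the composition $K \to R(M_t) \to R(M_{t-1})$ is zero there,
because $e_t^!M_{t-1} = 0$. Its restriction to $Z_t$ is
\[
e_t^*K \longto R(A_t) \longto R(e_t^*M_{t-1}) \; .
\]
Both arrows are injective on perverse cohomology: the first is split, and the
second comes from an $R$-exact filtration. Hence $e_t^*K = 0$, and by induction,
$K = 0$.

Among the extensions of $R(M_U)$, the complex $IC$ is characterized by having
its $i^*$ in perverse degrees $< s$ and its $i^!$ in perverse degrees $> s$
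\cite[Cor.~1.4.24]{BBD}. These conditions can be checked over $\bar{k}$. So $M$
is a model.
\end{proof}

\begin{Lem} \label{lem:factor}
Let $M$ be a model of $IC$, and $M'$ any Chow motive extending $M_U$. Then
$H^nR(e_\varphi^*M)$, with its weight filtration, is a direct factor of
$H^nR(e_\varphi^*M')$, and likewise for $e_\varphi^!$. Any two models define the
same weights on $H^ne_\varphi^*IC$ and on $H^ne_\varphi^!IC$.
\end{Lem}

\begin{proof}
By Remark~\ref{rem:full}~(b), the identity of $M_U$ extends to morphisms
$M \to M' \to M$. An endomorphism of $IC$ is determined by its restriction to
$U$, so their composition realizes to the identity. If $M'$ is a model too, then
each of the two morphisms realizes to the identity of $IC$. Both claims now
follow from functoriality of the weight filtration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $M$ be the model from Proposition~\ref{prop:model}.

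Suppose that $(\ast)_{\alpha,\beta}$ holds. By Corollary~\ref{cor:cons}, all
$e_\varphi^*M$ are of weights $\le \alpha-1$, and all $e_\varphi^!M$ of weights
$\ge \beta$. The same bounds then hold for $i^*M$ and $i^!M$. Triangle
\eqref{eq:tri} shows that $i^*j_*M_U$ is without weights $\alpha,\ldots,\beta$.
The triangles
\[
i_*i^*M[-1] \longto j_!M_U \longto M \; , \qquad
M \longto j_*M_U \longto i_*i^!M[1]
\]
show that $j_!M_U$ is without weights $\alpha-1,\ldots,-1$, and $j_*M_U$ without
weights $1,\ldots,\beta$. For $a$ proper, $a_* = a_!$ preserves upper and lower
bounds on weights, whence~(c).

Conversely, suppose that $i^*j_*M_U$ is without weights $\alpha,\ldots,\beta$.
Theorem~\ref{thm:A} gives a Chow motive $M'$ extending $M_U$, with all
$e_\varphi^*M'$ of weights $\le \alpha-1$, and all $e_\varphi^!M'$ of weights
$\ge \beta$. Lemma~\ref{lem:factor} yields $(\ast)_{\alpha,\beta}$. This
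proves~(b).

Part~(a) is the case $(\alpha,\beta) = (0,1)$ of (b), together with
Theorem~\ref{thm:A}.
\end{proof}

\begin{Rem}
Under $(\ast)_{0,1}$, the proof shows that the model $M$ lies in the source of
the equivalence of Theorem~\ref{thm:A}. Hence $M \cong j_{!*}M_U$, and we
recover the isomorphism $R(j_{!*}M_U) \cong IC$.
\end{Rem}

\end{document}
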